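\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\smallsection#1{\smallskip\noindent\textbf{#1}.}
\def\step#1{\smallskip\noindent\textbf{#1.}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\p}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\renewcommand{\phi}{\varphi}

\title[The exotic calculus without stationary phase]{The Exotic Berezin--Toeplitz Calculus without Stationary Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

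\begin{document}

\begin{abstract}
We give a short proof of Oltman's kernel expansion and composition formula for Berezin--Toeplitz operators with symbols in $S_\delta(m)$, $0\le\delta<1/2$, on a compact K\"ahler manifold. A telescoping sum produces an explicit differential operator that approximates a Toeplitz operator to any order. Integrating it by parts gives the composition formula, with H\"ormander's $\dbar$-estimate as the only non-elementary input. Applying it to the Bergman kernel gives the kernel expansion. No integral is evaluated asymptotically.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $d$, and let $L\to X$ be a holomorphic line bundle with a positively curved Hermitian metric, locally $e^{-\phi}$. Put $\omega=i\p\dbar\phi$ and $\mu=\omega^{\wedge d}/d!$. A section $u$ of $L^N$ has pointwise norm $|u|_N=|u|e^{-N\phi/2}$ and $L^2$ norm $\|u\|=(\int_X|u|_N^2\,d\mu)^{1/2}$. With $\Pi_N$ the orthogonal projection onto the holomorphic sections $H^0(X,L^N)$, the Toeplitz operator of a function $f$ is
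\[
T_{N,f}=\Pi_N f\,\Pi_N .
\]
Oltman \cite{Olt} studied these operators for $N$-dependent symbols $f\in S_\delta(m)$, that is, for $\p^\alpha f=\cO(N^{\delta|\alpha|}m)$ with $m$ an order function (see \S\ref{s:symbols}). The purpose of this paper is to give a simpler proof of the main result of \cite{Olt}.

\smallskip\noindent\textbf{Main Result.}
\emph{Let $0\le\delta<1/2$, $f\in S_\delta(m_1)$ and $g\in S_\delta(m_2)$.
\begin{enumerate}
\item The Schwartz kernel of $T_{N,f}$ has a complete asymptotic expansion, with almost analytic coefficients controlled by $m_1$.
\item $T_{N,f}T_{N,g}=T_{N,h}+\cO(N^{-\infty})$ for some $h\in S_\delta(m_1m_2)$.
\end{enumerate}}

For symbols independent of $N$, the composition formula goes back to Boutet de Monvel--Guillemin \cite{BG} and Bordemann--Meinrenken--Schlichenmaier \cite{BMS}, and the kernel expansion to Charles \cite{Ch03}; see also \cite{MM}. The proof in \cite{Olt} carries $S_\delta$ estimates through the complex stationary phase method of Melin and Sj\"ostrand \cite{MS}. This involves a contour deformation and a study of the complex critical point. Part (2) also follows, by Borel summation, from an earlier remainder estimate of Charles \cite[Theorem 1.6]{Ch16}, whose proof rests on a calculus of Schwartz kernels modelled on the Bergman kernel. Charles and Polterovich \cite{CP} gave sharp estimates at low orders, and estimates to all orders on Bargmann space. Adachi, Ishiki and Kanno \cite{AIK} expand products of fixed symbols using the spectral gap of the Dirac operator.

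Our proof of (2) uses no kernels at all, and (1) is obtained by differentiating the Bergman kernel. Several of the ideas have precedents. Removing holomorphic derivatives under $\Pi_N$ by integration by parts is Tuynman's lemma \cite{Tuy}, which Andersen iterates in \cite{And}. The use of the functions $\p_j\phi$ as coordinates dual to $z_j$ comes from Karabegov \cite{Kar}. The closest work in spirit is that of Chan, Leung, Li and Yau \cite{CLLY}.\footnote{This preprint is described from memory. Nothing below depends on it.} They show that Toeplitz operators with fixed symbols are asymptotic to differential operators, using the Fedosov-type construction of \cite{CLL}, a generalized Tuynman lemma and H\"ormander's estimate. Our contribution is an explicit construction of such operators, which needs no prior knowledge of the star product and makes the $S_\delta$ estimates a matter of counting derivatives, and the deduction of both parts of the Main Result from it.

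\smallsection{Summary of Main Results}
The precise forms of (1) and (2) are Theorems \ref{t:kernel} and \ref{t:comp}. The second includes the formula
\begin{equation}\label{e:second}
h=fg-N^{-1}\sum_{j,k=1}^d(\p\dbar\phi)^{j,k}\,\p_kf\,\dbar_jg+\cO\big(N^{-2(1-2\delta)}m_1m_2\big),
\end{equation}
where $\sum_k(\p\dbar\phi)^{j,k}\p_k\dbar_l\phi=\delta_{jl}$. Both theorems come from Proposition \ref{p:key}, whose mechanism is as follows. For $u$ holomorphic, we add to $gu$ a sum of derivatives of $u$, chosen so that $\dbar$ of the total telescopes. The $\alpha$-th term has size $N^{(\delta-1/2)|\alpha|}$, so the total is nearly holomorphic and $\Pi_N$ nearly fixes it. Integration by parts identifies its projection as a Toeplitz operator applied to $u$. The symbol of that operator is a small perturbation of $g$, and we invert the perturbation.

Two standard results are quoted in the proof of the Main Result: H\"ormander's estimate \eqref{e:horm} and, for part (1) only, the expansion of $\Pi_N$ itself (Proposition \ref{p:bergman}). Neither involves a symbol, and the second is also the starting point of \cite{Olt}.

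\smallsection{Outline of Paper}
Section \ref{s:symbols} fixes the symbol classes. Section \ref{s:main} proves the Main Result; a reader who wants only composition can go from \S\ref{s:diff} directly to \S\ref{s:comp}. Section \ref{s:app} recovers the parametrix, functional calculus and trace formula of \cite{Olt}. Appendix \ref{s:ex} contains two examples.

\smallsection{Notation}
Throughout, $\delta\in[0,1/2)$ is fixed, $N$ is large, and
\[
\eta:=N^{-(1-2\delta)} .
\]
Constants in $\cO(\cdot)$ and $\lesssim$ do not depend on $N$. For operators, $\cO(\cdot)$ refers to the $L^2$ operator norm. We write $\p_j=\p/\p z_j$, $\dbar_j=\p/\p\bar z_j$, $\phi_j=\p_j\phi$ and $\phi_{jk}=\p_j\p_k\phi$. The unit multi-indices are $e_j$, and $\nabla^k$ stands for any real coordinate derivative of order $k$.

\section{The symbol class}\label{s:symbols}

Cover $X$ by finitely many coordinate balls $U_i$ with holomorphic frames of $L$, such that coordinates and frames extend past $\overline{U_i}$. Fix a partition of unity $\chi_i\in C_0^\infty(U_i)$.

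\begin{defi}[\textbf{Order Functions and Symbols}]
A $\delta$-order function is a positive $N$-dependent function $m$ on $X$ such that
\begin{equation}\label{e:order}
m(x)\le Cm(y)\big(1+N^\delta\dist(x,y)\big)^{M_0}
\end{equation}
for some constants $C,M_0$. A smooth $N$-dependent function $f$ lies in $S_\delta(m)$ if $|\nabla^kf|\le C_kN^{\delta k}m$ on every $U_i$, for every $k$. The best constants $C_k$ are the seminorms of $f$.
\end{defi}

We take order functions to be bounded by a power of $N$, as the proofs in \cite{Olt} do. Without some such bound the composition formula is false (Appendix \ref{s:ex}). For arbitrary order functions our proofs give Theorems \ref{t:kernel} and \ref{t:comp} with the $\cO(N^{-\infty})$ errors multiplied by $\sup m$ and by $\sup m_1\sup m_2$ respectively.

If $B$ is an $N$-independent bidifferential operator of total order at most $2l$, then
\begin{equation}\label{e:count}
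N^{-l}B(f,g)\in\eta^l S_\delta(m_1m_2)\qquad\text{for } f\in S_\delta(m_1),\ g\in S_\delta(m_2).
\end{equation}

We also use Borel summation. Given $a_j\in\eta^jS_\delta(m)$, there is $a\sim\sum a_j$, meaning that $a-\sum_{j<J}a_j\in\eta^JS_\delta(m)$ for every $J$. Indeed, take $a=\sum_j\mathbf 1_{N\ge N_j}a_j$, with $N_j\to\infty$ so fast that $|\nabla^ka_j|\le2^{-j}\eta^{j-1}N^{\delta k}m$ for $k\le j$ and $N\ge N_j$. This construction works equally on $X\times X$ and preserves a common support.

\section{Composition and kernels of Toeplitz operators}\label{s:main}

\subsection{Holomorphic Sections}\label{s:hol}

H\"ormander's estimate (\cite{Hor}, \cite[\S1.5]{MM}) states that, for large $N$ and all $s\in C^\infty(X,L^N)$,
\begin{equation}\label{e:horm}
\|s-\Pi_Ns\|\lesssim N^{-1/2}\|\dbar s\|.
\end{equation}

We now work in one chart $U_i$, where sections are functions and $\mu$ is a smooth positive function $\rho$ times Lebesgue measure. The vector fields
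\[
D_k=\sum_j(\p\dbar\phi)^{j,k}\,\dbar_j
\]
form a basis of the $(0,1)$ vector fields and satisfy $D_k\phi_l=\delta_{kl}$. They commute, because $[D_j,D_k]$ is of type $(0,1)$ and annihilates every $\phi_l$.

For a smooth function $u$ and $\alpha\in\N^d$, put $v_x(z)=e^{-N(z-x)\cdot\p\phi(x)}u(z)$ and
\begin{equation}\label{e:ualpha}
u_\alpha(x):=N^{-|\alpha|}\p_z^\alpha v_x(z)\big|_{z=x}
=\sum_{\beta\le\alpha}\binom\alpha\beta\big(-\p\phi(x)\big)^{\alpha-\beta}N^{-|\beta|}\p^\beta u(x).
\end{equation}
Since $N\phi(z)=N\phi(x)+2N\operatorname{Re}\big((z-x)\cdot\p\phi(x)\big)+\cO(N|z-x|^2)$, we have
\begin{equation}\label{e:gauge}
|v_x(z)|\,e^{-N\phi(x)/2}\asymp|u(z)|_N\qquad\text{for }|z-x|\le N^{-1/2}.
\end{equation}

\begin{lemma}[\textbf{Derivatives of Holomorphic Sections}]\label{l:ualpha}
Let $u\in H^0(X,L^N)$.
\begin{enumerate}
\item[(a)] $D_ju_\alpha=-\alpha_ju_{\alpha-e_j}$.
\item[(b)] On $K=\supp\chi_i$,
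\[
\|u_\alpha\|_{L^2(K)}+N^{-d/2}\sup_K|u_\alpha|_N\lesssim N^{-|\alpha|/2}\|u\|.
\]
\item[(c)] There are differential operators $\Lambda_{\alpha,l}$ of order at most $2l-|\alpha|$, independent of $N$ and $u$ and zero unless $|\alpha|/2\le l\le|\alpha|$, such that $\Lambda_\alpha=\sum_lN^{-l}\Lambda_{\alpha,l}$ satisfies
\[
\Pi_N(au_\alpha)=T_{N,\Lambda_\alpha a}\,u\qquad\text{for all }a\in C_0^\infty(U_i).
\]
Moreover $\Lambda_0=1$ and $\Lambda_{e_j}=N^{-1}\p_j^t$, where $\p_j^ta:=-\rho^{-1}\p_j(\rho a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the sum \eqref{e:ualpha}, $D_j$ annihilates $\p^\beta u$ and differentiates with respect to the variable $\phi_j$.

(b) Cauchy's inequality for the holomorphic function $v_x$, together with \eqref{e:gauge}, gives
\[
|u_\alpha(x)|_N^2\lesssim N^{d-|\alpha|}\int_{|z-x|<N^{-1/2}}|u|_N^2\,d\mu .
\]
Take the supremum, or integrate, over $x\in K$.

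(c) Applying $N^{-1}\p_j$ to the sum \eqref{e:ualpha} gives
\[
u_{\alpha+e_j}=(N^{-1}\p_j-\phi_j)u_\alpha+N^{-1}\sum_k\alpha_k\phi_{jk}\,u_{\alpha-e_k}.
\]
If $s$ is smooth and $w$ is holomorphic, then $(\p_js-N\phi_js)\,\bar w\,e^{-N\phi}=\p_j(s\bar we^{-N\phi})$. Multiply by $a\rho$ and integrate by parts to get
\[
\Pi_N\big(a\,(N^{-1}\p_j-\phi_j)s\big)=N^{-1}\Pi_N\big((\p_j^ta)\,s\big).
\]
So we may set $\Lambda_0=1$ and, writing each nonzero multi-index as $\alpha+e_j$ in one fixed way,
\[
\Lambda_{\alpha+e_j}a=N^{-1}\Big(\Lambda_\alpha(\p_j^ta)+\sum_k\alpha_k\Lambda_{\alpha-e_k}(\phi_{jk}a)\Big).
\]
By induction, the coefficient of $N^{-l-1}$ on the right has order at most $2l-|\alpha|+1=2(l+1)-|\alpha+e_j|$, and it vanishes if this number is negative or if $l>|\alpha|$.
\end{proof}

\subsection{Toeplitz Operators as Differential Operators}\label{s:diff}

In a sum over $i$, the $i$-th term is computed in the chart $U_i$ and extended by zero. Define
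\[
B_l(f,g)=\sum_i\sum_{|\alpha|\le2l}\frac1{\alpha!}\Lambda_{\alpha,l}\big(f\,D^\alpha(\chi_ig)\big).
\]
This is a bidifferential operator of total order at most $2l$, and $B_0(f,g)=fg$. We invert the formal series $g\mapsto\sum_l N^{-l}B_l(1,g)$ by setting $A_0g=g$ and
\[
A_lg=-\sum_{k<l}B_{l-k}(1,A_kg)\quad(l\ge1),
\]
and we put
\[
C_l(f,g)=\sum_{k\le l}B_{l-k}(f,A_kg).
\]
Then $A_l$ and $C_l$ are independent of $N$ and have total order at most $2l$. By construction,
\begin{equation}\label{e:unit}
C_0(f,g)=fg,\qquad C_l(1,g)=0\quad(l\ge1).
\end{equation}
Finally, for $J\ge1$, define a differential operator on sections of $L^N$ by
\begin{equation}\label{e:P}
P_J(g)u=\sum_i\sum_{k<J}\ \sum_{|\alpha|<2J}\frac{N^{-k}}{\alpha!}\,D^\alpha(\chi_iA_kg)\,u_\alpha .
\end{equation}

\begin{prop}[\textbf{Differential Approximation}]\label{p:key}
Let $f,g\in S_\delta(1)$, and let $u\in H^0(X,L^N)$ with $\|u\|=1$. Then
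\begin{gather}
\|\dbar P_J(g)u\|+N^{-d/2}\sup_X|\dbar P_J(g)u|_N\lesssim N^{1/2}\eta^J,\label{e:k1}\\
\Big\|\Pi_N\big(fP_J(g)u\big)-\sum_{l<J}N^{-l}T_{N,C_l(f,g)}u\Big\|\lesssim\eta^J,\label{e:k2}\\
\|T_{N,g}u-P_J(g)u\|\lesssim\eta^J.\label{e:k3}
\end{gather}
The constants depend linearly on finitely many seminorms of each symbol that appears.
\end{prop}

\begin{proof}
Let $a=N^{-k}\chi_iA_kg$, which lies in $S_\delta(1)$. By Lemma \ref{l:ualpha}(a), the following derivative telescopes:
\begin{equation}\label{e:tele}
D_j\sum_{|\alpha|<2J}\frac{D^\alpha a}{\alpha!}\,u_\alpha=\sum_{|\alpha|=2J-1}\frac{D^{\alpha+e_j}a}{\alpha!}\,u_\alpha .
\end{equation}
The coefficients on the right are $\cO(N^{2\delta J})$. Now Lemma \ref{l:ualpha}(b) gives \eqref{e:k1}, since $N^{2\delta J}N^{-(2J-1)/2}=N^{1/2}\eta^J$.

By Lemma \ref{l:ualpha}(c), $\Pi_N(fP_J(g)u)$ is obtained by applying to $u$ the Toeplitz operator with symbol
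\[
\sum_i\sum_{k<J}\ \sum_{|\alpha|<2J}\ \sum_l\frac{N^{-k-l}}{\alpha!}\Lambda_{\alpha,l}\big(fD^\alpha(\chi_iA_kg)\big).
\]
This is a finite sum, and each term is $\cO(\eta^{k+l})$ by \eqref{e:count}. If $k+l<J$, the restriction $|\alpha|<2J$ is automatic, because $|\alpha|\le2l$. Hence the terms with $k+l<J$ add up to $\sum_{n<J}N^{-n}C_n(f,g)$. The norm of a Toeplitz operator is at most the supremum of the modulus of its symbol, so \eqref{e:k2} follows.

Taking $f=1$ and using \eqref{e:unit}, we get $\|\Pi_NP_J(g)u-T_{N,g}u\|\lesssim\eta^J$. By \eqref{e:horm} and \eqref{e:k1}, also $\|P_J(g)u-\Pi_NP_J(g)u\|\lesssim\eta^J$. This proves \eqref{e:k3}.
\end{proof}

\subsection{Bergman Kernels}\label{s:berg}

Schwartz kernels are written $K(x,\bar y)$, so that locally $Ku(x)=\int K(x,\bar y)u(y)e^{-N\phi(y)}d\mu(y)$. We set $|K|_N=|K|e^{-N(\phi(x)+\phi(y))/2}$, and call $K$ \emph{negligible} if $|K|_N=\cO(N^{-\infty})$ uniformly. Let $\Delta_\e=\{\dist(x,y)<\e\}$. A function $a(x,\bar y)$ is \emph{flat} if it vanishes to infinite order on the diagonal $x=y$. It is \emph{almost analytic} if $\dbar_xa$ and $\p_ya$ are flat.

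We quote the following from \cite{Ch03,BBS}; see also \cite[Theorem 1.1, Remark 1.2 and \S2]{Ch16}.

\begin{prop}[\textbf{Bergman Kernel Expansion}]\label{p:bergman}
For small $\e>0$ there exist, on $\Delta_\e$, a section of $L\boxtimes\bar L$, locally written $e^{\psi(x,\bar y)}$, and a function $b$ with an expansion $b\sim\sum_l N^{-l}b_l$ in $C^\infty$, with the following properties. The functions $\psi$ and $b_l$ are almost analytic and independent of $N$. We have $\psi(x,\bar x)=\phi(x)$, $b_0=1$, and $|e^{N\psi}|_N\le e^{-cN\dist(x,y)^2}$ for some $c>0$. The kernel
\[
\Pi_N(x,\bar y)-\Big(\frac N{2\pi}\Big)^de^{N\psi(x,\bar y)}b(x,\bar y)
\]
and all its derivatives are negligible on $\Delta_\e$. Outside any fixed neighborhood of the diagonal, $\Pi_N$ and all its derivatives are negligible.
\end{prop}

The Gaussian bound implies
\begin{equation}\label{e:gauss}
|e^{N\psi}|_N\,\big(N^\delta\dist(x,y)\big)^k\lesssim\eta^{k/2}\qquad(k\ge0).
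\end{equation}
Shrink $\e$ so that $x\in\supp\chi_i$ and $(x,y)\in\Delta_\e$ force $y\in U_i$. In $U_i$, put
\[
\theta(x,y)=\p_x\psi(x,\bar y)-\p\phi(x)\in\C^d .
\]
Then $\theta$ vanishes on the diagonal. With $D_j$ acting in $x$, the functions $\p_y\theta_k$ and $D_j\theta_k+\delta_{jk}$ are flat.

Let $\cA_\delta(m)$ be the space of smooth $N$-dependent functions on $X\times X$ that are supported in $\{\dist(x,y)\le\frac\e2N^{-\delta}\}$ and satisfy $\nabla^ka=\cO(N^{\delta k}m(x))$ for all $k$. On this support $m(x)\asymp m(y)$, by \eqref{e:order}. So, in the notation of \cite{Olt}, $\cA_\delta(m)\subset S_\delta(m(x))\cap S_\delta(m(y))$.

\begin{lemma}[\textbf{Almost Analytic Extension}]\label{l:ext}
Let $g\in S_\delta(m)$ be supported in $\supp\chi_i$. There is an almost analytic $\tilde g\in\cA_\delta(m)$, vanishing for $x\notin\supp\chi_i$, such that on $\Delta_\e$, for every $M\ge0$,
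\begin{equation}\label{e:ext}
\tilde g(x,\bar y)=\sum_{|\gamma|\le M}\frac{D^\gamma g(x)}{\gamma!}\,\theta^\gamma+\cO\big(m(x)(N^\delta|x-y|)^{M+1}\big).
\end{equation}
\end{lemma}

\begin{proof}
This is Borel's construction. Take $\kappa\in C_0^\infty(\C^d)$ with small support and equal to $1$ near $0$, and set
\[
\tilde g=\sum_\gamma\kappa\big(\lambda_\gamma N^\delta(x-y)\big)\frac{D^\gamma g(x)}{\gamma!}\,\theta^\gamma,\qquad\lambda_\gamma\ge1 .
\]
Since $\theta=\cO(|x-y|)$, the $k$-th derivatives of the $\gamma$-th term are at most $C_{\gamma,k}\lambda_\gamma^{k-|\gamma|}N^{\delta k}m(x)$. Choose $\lambda_\gamma$, independent of $N$, so that $C_{\gamma,k}\lambda_\gamma^{k-|\gamma|}\le2^{-|\gamma|}$ for all $k<|\gamma|$. The series then converges in $\cA_\delta(m)$.

Let $p_M$ be the finite sum in \eqref{e:ext}. The difference $\tilde g-p_M$ vanishes to order $M+1$ on the diagonal, and its $y$-derivatives of order $M+1$ are $\cO(N^{\delta(M+1)}m(x))$. Taylor's formula in $y$ gives \eqref{e:ext}. Finally, $\p_yp_M$ is flat. Modulo flat functions, $D_jp_M$ telescopes as in \eqref{e:tele}, so it vanishes to order $M$ on the diagonal. As $M$ is arbitrary, $\tilde g$ is almost analytic.
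\end{proof}

\subsection{The Kernel of a Toeplitz Operator}\label{s:kernel}

\begin{theorem}[\textbf{Kernel Expansion}]\label{t:kernel}
Let $m$ be a $\delta$-order function and $f\in S_\delta(m)$. There are almost analytic functions $f_j\in N^{2\delta j}\cA_\delta(m)$, with $f_0(x,\bar x)=f(x)$, such that on $\Delta_\e$, for every $J$,
\begin{equation}\label{e:kernel}
\begin{split}
T_{N,f}(x,\bar y)=\Big(\frac N{2\pi}\Big)^de^{N\psi(x,\bar y)}\Big(\sum_{j<J}N^{-j}&f_j(x,\bar y)+N^{-J}R_J(x,\bar y)\Big)\\
&+e^{\frac N2(\phi(x)+\phi(y))}\cO(N^{-\infty})
\end{split}
\end{equation}
with $R_J\in N^{2\delta J}\cA_\delta(m)$. Outside $\Delta_\e$ the kernel is negligible. If $f_j$ is replaced by another almost analytic function with the same derivative bounds and the same values on the diagonal, then \eqref{e:kernel} changes by a negligible kernel.
\end{theorem}

\begin{proof}
Dividing $f$ and $m$ by $\sup m$, we may assume $m\le1$. Fix $J\ge1$.

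\step{Step 1: Replace $T_{N,f}$ by $P_J(f)$}
A smooth function $v$ on the closed unit ball of $\C^d$ satisfies $|v(0)|\lesssim\|v\|_{L^2}+\sup|\dbar v|$. To see this, apply the Bochner--Martinelli formula, whose kernel is integrable, to $v$ times a cutoff equal to $1$ near $0$. Rescale this inequality to radius $N^{-1/2}$ and apply it to $v_x$. As in \eqref{e:gauge}, we find that every smooth section $s$ satisfies
\[
\sup|s|_N\lesssim N^{d/2}\|s\|+N^{-1/2}\sup|\dbar s|_N .
\]
Take $s=T_{N,f}u-P_J(f)u$ with $u=e^{-N\phi(y)/2}\Pi_N(\cdot,\bar y)$, for which $\|u\|^2=|\Pi_N(y,\bar y)|_N\lesssim N^d$. By \eqref{e:k1} and \eqref{e:k3},
\begin{equation}\label{e:step1}
\big|T_{N,f}(x,\bar y)-P_J(f)\Pi_N(x,\bar y)\big|_N\lesssim N^d\eta^J\quad\text{on }X\times X,
\end{equation}
where $P_J(f)$ acts in $x$. The coefficients of $P_J(f)$ are polynomially bounded in $N$. So, by Proposition \ref{p:bergman}, $T_{N,f}$ is negligible outside $\Delta_\e$. On $\Delta_\e$ we may replace $\Pi_N$ in \eqref{e:step1} by $(N/2\pi)^de^{N\psi}b$.

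\step{Step 2: Differentiate}
In $U_i$, put
\begin{align*}
\sigma(z)&=\psi(z,\bar y)-\psi(x,\bar y)-(z-x)\cdot\p_x\psi(x,\bar y),\\
c_\beta(x,\bar y)&=N^{-|\beta|}\p_z^\beta\big(e^{N\sigma(z)}b(z,\bar y)\big)\big|_{z=x}.
\end{align*}
Both $\sigma$ and $\p_z\sigma$ vanish at $z=x$, so each factor $N$ brought down from the exponential uses at least two derivatives. Hence
\[
c_\beta\sim\sum_{l\ge|\beta|/2}N^{-l}c_{\beta,l},\qquad c_{0,0}=1 .
\]
Each $c_{\beta,l}$ is a polynomial in holomorphic $x$-derivatives of $\psi$ and of the $b_k$, and is therefore almost analytic.

For $u=e^{N\psi(\cdot,\bar y)}b(\cdot,\bar y)$ we have $v_x(z)=e^{N\psi(x,\bar y)}e^{N(z-x)\cdot\theta}e^{N\sigma(z)}b(z,\bar y)$. Leibniz's rule gives
\[
\frac{u_\alpha}{\alpha!}=e^{N\psi}\sum_{\beta+\gamma=\alpha}\frac{c_\beta}{\beta!}\,\frac{\theta^\gamma}{\gamma!}.
\]
Thus, for $a=N^{-k}\chi_iA_kf$,
\[
\sum_{|\alpha|<2J}\frac{D^\alpha a}{\alpha!}\,u_\alpha
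=e^{N\psi}\sum_{|\beta|<2J}\frac{c_\beta}{\beta!}\sum_{|\gamma|<2J-|\beta|}\frac{D^\gamma D^\beta a}{\gamma!}\,\theta^\gamma .
\]
The inner sum is the one in \eqref{e:ext} for the symbol $D^\beta a\in N^{\delta|\beta|}S_\delta(m)$. By \eqref{e:gauss}, replacing it by $\widetilde{D^\beta a}$ causes an error, in the norm $|\cdot|_N$, of
\[
\cO\big(N^{-|\beta|/2}\,N^{\delta|\beta|}\,\eta^{J-|\beta|/2}\big)=\cO(\eta^J).
\]
We fix these extensions once for each $(i,k,\beta)$, independently of $J$, and define
\[
f_j=\sum_i\sum_{k+l=j}\ \sum_{|\beta|\le2l}\frac{c_{\beta,l}}{\beta!}\,\big(D^\beta(\chi_iA_kf)\big)^{\sim}.
\]
Then $f_j$ is almost analytic and lies in $N^{2\delta j}\cA_\delta(m)$. Also $f_0(x,\bar x)=\sum_i\chi_if(x)=f(x)$.

Now expand each $c_\beta$ modulo $\cO(N^{-J})$. The remainders contribute $\cO(N^{-J}N^{\delta|\beta|})=\cO(\eta^J)$, and the terms with $k+l\ge J$ are also $\cO(\eta^J)$. So \eqref{e:step1} becomes
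\[
\Big|T_{N,f}-\Big(\frac N{2\pi}\Big)^de^{N\psi}\sum_{j<J}N^{-j}f_j\Big|_N\lesssim N^d\eta^J .
\]

\step{Step 3: Sum the series}
Let $F\sim\sum_jN^{-j}f_j$ in $\cA_\delta(m)$. Since $J$ was arbitrary, $T_{N,f}-(N/2\pi)^de^{N\psi}F$ is negligible. This is \eqref{e:kernel}, with $R_J=N^J\big(F-\sum_{j<J}N^{-j}f_j\big)$.

For the last assertion, let $r$ be the difference of the two functions. It is almost analytic and vanishes on the diagonal. The vector fields $\p_{x_j}+\p_{y_j}$ and $\dbar_{x_j}+\dbar_{y_j}$ are tangent to the diagonal, and together with $\dbar_{x_j}$ and $\p_{y_j}$ they form a commuting basis. Hence $r$ is flat. Taylor's formula gives $r=\cO\big(N^{2\delta j}(N^\delta|x-y|)^k\big)$ for every $k$, so $e^{N\psi}r$ is negligible by \eqref{e:gauss}.
\end{proof}

\subsection{The Composition Formula}\label{s:comp}

\begin{theorem}[\textbf{Composition}]\label{t:comp}
Let $m_1,m_2$ be $\delta$-order functions, $f\in S_\delta(m_1)$ and $g\in S_\delta(m_2)$. For every $J$,
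\begin{equation}\label{e:finite}
\Big\|T_{N,f}T_{N,g}-\sum_{l<J}N^{-l}T_{N,C_l(f,g)}\Big\|\lesssim\eta^J\sup m_1\sup m_2,
\end{equation}
with a constant bounded by a product of finite sums of seminorms of $f$ and of $g$. There is $h\sim\sum_lN^{-l}C_l(f,g)$ in $S_\delta(m_1m_2)$. It satisfies \eqref{e:second} and
\[
\|T_{N,f}T_{N,g}-T_{N,h}\|=\cO(N^{-\infty}).
\]
\end{theorem}

\begin{proof}
After dividing by $\sup m_1$ and $\sup m_2$, we may assume $f,g\in S_\delta(1)$ when proving \eqref{e:finite}. For $u$ holomorphic with $\|u\|=1$, \eqref{e:k3} gives
\[
T_{N,f}T_{N,g}u=\Pi_N\big(fP_J(g)u\big)+\cO(\eta^J),
\]
and \eqref{e:k2} then gives \eqref{e:finite}. The symbol $h$ exists by \eqref{e:count} and Borel summation. Since $J$ is arbitrary, \eqref{e:finite} yields the $\cO(N^{-\infty})$ bound.

It remains to compute $C_1(f,g)=B_1(f,g)-fB_1(1,g)$. Only $|\alpha|=1$ and $|\alpha|=2$ contribute to $B_1$. The terms with $|\alpha|=2$ cancel in this difference, because $\Lambda_{\alpha,1}$ then has order zero. For $|\alpha|=1$ we use $\p_k^t(fa)-f\p_k^ta=-a\,\p_kf$, and obtain
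\[
C_1(f,g)=-\sum_i\sum_k\p_kf\,D_k(\chi_ig)=-\sum_{j,k}(\p\dbar\phi)^{j,k}\p_kf\,\dbar_jg .
\]
The last equality holds because the vector field $\sum_k(\p_kf)D_k$ does not depend on the chart and $\sum_i\chi_i=1$. This proves \eqref{e:second}.
\end{proof}

\section{Applications}\label{s:app}

For completeness we deduce the three applications given in \cite{Olt}. The arguments are the standard ones, as in \cite{Olt} and \cite[Chapter 8]{DS}.

\subsection{Parametrix}

\begin{theorem}[\textbf{Parametrix}]\label{t:par}
If $m\ge1$, $f\in S_\delta(m)$ and $|f|\gtrsim m$, then there is $p\in f^{-1}+\eta S_\delta(m^{-1})$ such that $T_{N,f}T_{N,p}$ and $T_{N,p}T_{N,f}$ both equal $1+\cO(N^{-\infty})$ on $H^0(X,L^N)$.
\end{theorem}

\begin{proof}
Put $p_0=1/f$ and $p_l=-p_0\sum_{k=1}^lC_k(f,p_{l-k})$. By the chain rule and \eqref{e:count}, $N^{-l}p_l\in\eta^lS_\delta(m^{-1})$. By \eqref{e:finite},
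\begin{equation}\label{e:par}
T_{N,f}\sum_{l<J}N^{-l}T_{N,p_l}=1+\cO(\eta^J\sup m).
\end{equation}
So $p\sim\sum_l N^{-l}p_l$ gives $T_{N,f}T_{N,p}=1+\cO(N^{-\infty})$. As $H^0(X,L^N)$ is finite dimensional, $T_{N,f}$ is then invertible, with inverse $T_{N,p}+\cO(N^{-\infty})$. The other identity follows.
\end{proof}

\subsection{Functional Calculus}

\begin{theorem}[\textbf{Functions of a Toeplitz Operator}]
Let $m\ge1$, and let $f\in S_\delta(m)$ be nonnegative with $f\ge C^{-1}m-C$. For each $\chi\in C_0^\infty(\R)$ there is $q\in\chi(f)+\eta S_\delta(m^{-1})$, with $q\in S_\delta(m^{-1})$, such that $\chi(T_{N,f})=T_{N,q}+\cO(N^{-\infty})$ on $H^0(X,L^N)$.
\end{theorem}

\begin{proof}
Let $\tilde\chi\in C_0^\infty(\C)$ extend $\chi$, with $\dbar\tilde\chi=\cO(|\operatorname{Im}z|^\infty)$. On its support, $|z-f|\gtrsim|\operatorname{Im}z|\,m$. Apply the construction of Theorem \ref{t:par} to $z-f$. Every seminorm of $N^{-l}p_l(z)$ in $\eta^lS_\delta(m^{-1})$ is bounded by a power of $|\operatorname{Im}z|^{-1}$, and so is the constant in \eqref{e:par}. Since $T_{N,f}$ is self-adjoint, there is $n_J$ such that
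\[
(z-T_{N,f})^{-1}=\sum_{l<J}N^{-l}T_{N,p_l(z)}+\cO\big(\eta^J|\operatorname{Im}z|^{-n_J}\sup m\big).
\]
Insert this into the Helffer--Sj\"ostrand formula \cite[Theorem 8.1]{DS},
\[
\chi(T_{N,f})=-\frac1\pi\int_\C\dbar\tilde\chi(z)\,(z-T_{N,f})^{-1}\,d^2z .
\]
The result follows with $q\sim\sum_l N^{-l}q_l$, where $q_l=-\pi^{-1}\int\dbar\tilde\chi(z)\,p_l(z)\,d^2z$ and $q_0=\chi(f)$.
\end{proof}

\subsection{Trace Formula}

\begin{theorem}[\textbf{Trace}]
If $f\in S_\delta(m)$ and $f-f_0\in\eta S_\delta(m)$, then
\[
\Tr T_{N,f}=\Big(\frac N{2\pi}\Big)^d\int_Xf_0\,d\mu+\cO(N^d\eta)\int_Xm\,d\mu .
\]
\end{theorem}

\begin{proof}
We have $\Tr T_{N,f}=\int_Xf(x)|\Pi_N(x,\bar x)|_N\,d\mu(x)$. By Proposition \ref{p:bergman}, $|\Pi_N(x,\bar x)|_N=(N/2\pi)^d(1+\cO(N^{-1}))$.
\end{proof}

\appendix
\section{Two Examples}\label{s:ex}

\subsection{The flat case}
On $\C^d$ with $\phi=|z|^2$ and a single chart, we have $D_j=\dbar_j$, $u_\alpha=(N^{-1}\p-\bar z)^\alpha u$ and $\Lambda_\alpha=(-N^{-1}\p)^\alpha$. Put $\Delta=\sum_j\p_j\dbar_j$. As formal series,
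\[
\sum_lN^{-l}B_l(1,\cdot)=e^{-\Delta/N},\qquad\sum_lN^{-l}A_l=e^{\Delta/N}.
\]
Leibniz's rule then gives $C_l(f,g)=(-1)^l\sum_{|\alpha|=l}\p^\alpha f\,\dbar^\alpha g/\alpha!$. This is the known product on Bargmann space \cite{CP}.

\subsection{Order functions of exponential size}
Take $X=\mathbb{CP}^1$ with the Fubini--Study metric on the hyperplane bundle, $N=2n$, $t=|z|^2/(1+|z|^2)$ and $\vartheta=\arg z$. The orthonormal monomials $s_k$ satisfy $|s_k|_N^2=\frac{N+1}{2\pi}\binom Nkt^k(1-t)^{N-k}$. Let $g=e^{-\sqrt N}\kappa(t)e^{in\vartheta}\in S_0(1)$, where $\kappa\in C_0^\infty(0,1)$ is nonnegative and is positive at $1/4$ and $3/4$. Let $f=2^Ng\in S_0(2^N)$. Then
\begin{align*}
\langle T_{N,f}T_{N,g}s_0,s_N\rangle&=2^Ne^{-2\sqrt N}\int\kappa|s_0|_N|s_n|_N\,d\mu\int\kappa|s_n|_N|s_N|_N\,d\mu\\
&=(3\sqrt3/4)^Ne^{o(N)},
\end{align*}
which grows exponentially. On the other hand $\int|s_0|_N|s_N|_N\,d\mu\le(N+1)2^{-N}$, so $\langle T_{N,h}s_0,s_N\rangle=\cO(N)$ for every $h\in S_\delta(2^N)$. Thus \eqref{e:order} alone, without a growth bound in $N$, does not allow an absolute $\cO(N^{-\infty})$ error in Theorem \ref{t:comp}.

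\end{document}
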